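\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{The block theorem for finite depth subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a congruence for the traces of the rotation and use it to extend the first part of Brauer's theory of blocks to every modular category, in particular to the quantum double of every finite depth subfactor planar algebra. The blocks at a prime $p$ are exactly the components of the action of $SL_2(\Z_p)$, and this action has only powers of $p$ in its denominators. We deduce a Frobenius divisibility theorem for all spherical fusion categories, and a bound on the order of the twist which is sharp at odd primes. Finally, we show that the fusion rules interpolated from $PSL_2(q)$ are realized if and only if $q$ is a prime power, which answers a question of Liu, Palcoux, and Ren.
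\end{abstract}
\tableofcontents

\section{Introduction}
To decide whether a finite graph is the \underline{principal graph} of a subfactor, one has to solve polynomial equations. The embedding theorem of Jones and Penneys \cite{JP} says where a solution must lie, namely in the graph planar algebra. But these equations are rarely small enough to solve, and infinite families of candidates have mostly been excluded by arithmetic. The index is a cyclotomic integer \cite{ENO}, \cite{CMS}, the formal codegrees are $d$-numbers \cite{O1}, and the matrices $S$ and $T$ of the \underline{quantum double} give a representation of $SL_2(\Z/N)$, where $N$ is the order of $T$ \cite{NS2}.

For a subfactor coming from a finite group, these are facts of ordinary character theory. Group theory has a second layer, in which one works a prime at a time, and which contains Frobenius's theorem on the equation $x^n=1$ and Brauer's theory of \underline{blocks}. The usual proofs use subgroups or exterior powers, and a planar algebra has neither. The result of this kind which is known in general is the Cauchy theorem of \cite{KSZ}, \cite{NS1}, \cite{BNRW}: a prime divides $N$ if and only if it divides the norm of the global dimension. It tells us which primes are present, but not what happens at them.

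The missing layer is visible in examples. The character table of $PSL_2(q)$ is given by formulas in $q$, and Liu, Palcoux, and Ren observed in \cite{LPR1} that these define a fusion ring $R_q$ for every integer $q\geq 2$. They found that $R_q$ passes all the categorification criteria they tested, and asked whether it can be realized when $q$ is not a prime power. They excluded $q=6$ by a computation with the pentagon equations \cite{LPR2}.

Write $T=T_pT_{p'}$, where $T_p$ has $p$-power order and $T_{p'}$ has order prime to $p$. The matrices $T_p$ and $ST_pS^{-1}$ generate the action of the factor of $SL_2(\Z/N)$ at $p$. Our main result is the following:

\begin{thm*}
Let $\cB$ be a modular category, for instance the quantum double of a finite depth subfactor planar algebra, and let $\fp$ be a prime of $\Z[\zeta_N]$ above $p$. Two simple objects define characters of the fusion ring which are congruent modulo $\fp$ if and only if they are joined by a chain of nonzero entries of $ST_pS^{-1}$. Moreover, all entries of $ST_pS^{-1}$ lie in $\Z[\zeta_N,1/p]$.
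\end{thm*}

The first statement is the analogue of Osima's description of the blocks of a finite group (see \cite[Chapter 3]{Na}). When $p\nmid N$ it reduces to one half of the Cauchy theorem. We give three consequences for a spherical fusion category $\cC$ of global dimension $D$, with $N$ now the order of the twist of its center.
\begin{enumerate}
\item[(1)] If the $p$-part of $N$ divides $n$, then the $n^{\text{th}}$ Frobenius--Schur indicator of the regular object is divisible by $D$ at every prime above $p$. For a group, this is Frobenius's theorem for Hall divisors. The problem of extending Frobenius's theorem beyond groups was raised by Shimizu \cite{Sh}.
\item[(2)] If $D$ is an integer, then $N$ divides $4D^2$, and the odd part of $N$ divides $D^2$. The exponent $2$ is best possible. The earlier bounds were $D^3$ for Hopf algebras \cite{EG} (see also \cite{Et}), $D^4$ for quasi-Hopf algebras, and $D^2$ in the group-theoretical case \cite{NS1}.
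\item[(3)] The ring $R_q$ has a complex categorification if and only if $q$ is a prime power. This is a case of a general obstruction which can be read off from the fusion rules.
\end{enumerate}

The proof has three steps. In Section \ref{sec:rot}, we express the conjugates of the fusion matrices under the modular group as traces of a rotation, using the generalized indicators of Ng and Schauenburg \cite{NS2}, and we derive two congruences from the fact that the rotation has finite order. The first is a matrix version of the congruence used for the Cauchy theorem in \cite{KSZ}, \cite{BNRW}, and the new point is that it remains useful when $p$ divides $N$. In Section \ref{sec:block}, each congruence gives one direction of the block theorem, and integrality follows. In Section \ref{sec:double}, we specialize to quantum doubles.

These results are necessary conditions only. They do not determine which graphs are principal graphs, and they say nothing about infinite depth. We also fall short of Kashina's conjecture \cite{Ka} that $N$ divides $D$ for a semisimple Hopf algebra, and we have not been able to remove the factor $4$ in (2).

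\section{The rotation congruences for a modular category}\label{sec:rot}
After recalling the facts we need about modular data, we identify certain matrix entries with traces of the rotation. We then reduce these traces modulo a prime.

\subsection{Modular data}

\begin{nota}
All categories are over $\C$, and unitarity is not assumed. For a positive integer $n$, we write $n=n_pn_{p'}$, where $n_p$ is the largest power of $p$ dividing $n$. An operator $A$ of finite order factors uniquely as $A=A_pA_{p'}$, where both factors are powers of $A$, the order of $A_p$ is a power of $p$, and the order of $A_{p'}$ is prime to $p$. For a set $\pi$ of primes, $A_\pi=\prod_{p\in\pi}A_p$.

Let $\cB$ be a modular category with set of simple objects $I$, unit $0\in I$, and duality $a\mapsto\overline a$. We denote the dimensions and twists by $d_a$ and $\theta_a$, and we put $\Delta=\sum_a d_a^2$. Let $S$ be the normalized $S$-matrix, let $T=\diag(\theta_a)$, let $N$ be the order of $T$, and set
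$$U=STS^{-1}.$$
These matrices act on $\C^I$, whose standard orthonormal basis is $(e_a)$. The fusion ring of $\cB$ is $K$, and $K_A=K\otimes_\Z A$ for a subring $A\subset\C$.
\end{nota}

We refer the reader to \cite{BK} and \cite{ENO} for the standard parts of the following, and to \cite[Sections 5 and 6]{NS2} for the field of definition and for (3).

\begin{fact}\label{modular}
\mbox{}
\begin{enumerate}
\item[(1)] $S$ is symmetric and unitary, and $S_{a0}=d_a/\sqrt\Delta$ is real and nonzero. The matrix $S^2$ is the permutation $a\mapsto\overline a$, it commutes with $T$, and $(ST)^3=\xi S^2$ for a scalar $\xi$.
\item[(2)] The characters of $K$ are the maps $\chi_a(c)=S_{ac}/S_{a0}$, $a\in I$. Their values and the entries of $\sqrt\Delta\,S$ lie in $\Z[\zeta_N]$.
\item[(3)] The assignment $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto S$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto T$ defines a projective representation of $SL_2(\Z/N)$.
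\end{enumerate}
\end{fact}

In particular, $U$ is a unitary matrix over $\Q(\zeta_N)$, and it represents $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.

\begin{lem}\label{commute}
We have $TUT=\xi S^{-1}$. If $p\neq\ell$ are primes, then $T_p$ and $U_p$ commute with $T_\ell$ and $U_\ell$.
\end{lem}
\begin{proof}
The relation $(ST)^3=\xi S^2$ reads $TUS^2T=\xi S$, which gives the first claim. The matrices $T_p,U_p$ represent elements of the factor $SL_2(\Z/N_p)$ of $SL_2(\Z/N)$, so each commutator in question is a scalar. Its order divides both $N_p$ and $N_\ell$, so it is $1$.
\end{proof}

\begin{defn}\label{wilson}
For $v\in K_\C$, let $\Lambda_v$ be the matrix of multiplication by $v$ in the basis $I$, and let $\widehat v=\diag(\chi_a(v))$. The Verlinde formula says that $\Lambda_v=S^{-1}\widehat vS$. For $m\geq0$, define
$$M_m(v)=U^m\,\widehat v\,U^{-m}=ST^m\Lambda_vT^{-m}S^{-1}.$$
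Each $M_m$ is an algebra homomorphism. Since $U=\xi T^{-1}S^{-1}T^{-1}$, we have
\begin{equation}\label{M1}
M_1(v)=T^{-1}\Lambda_vT.
\end{equation}
\end{defn}

\begin{nota}\label{idem}
Put $f_a=\Delta/d_a^2=\sum_c|\chi_a(c)|^2$, an algebraic integer. The minimal idempotents of $K_\C$ are
$$\varepsilon_a=\frac1{f_a}\sum_{c\in I}\overline{\chi_a(c)}\,c,$$
and $\widehat{\varepsilon_a}$ is the projection onto $\C e_a$. For $B\subset I$, we write $\varepsilon_B=\sum_{a\in B}\varepsilon_a$.
\end{nota}

\subsection{Traces of the rotation}
Let $\cC$ be a spherical fusion category, $V$ an object of $\cC$, and $Z$ a simple object of the center $Z(\cC)$, which is modular \cite{Mu}. The \underline{rotation} $E$ on $\Hom_\cC(Z,V^{\otimes m})$ carries one strand $V$ from one side of the box to the other, crossing the strand $Z$ by its half-braiding. If $\cC$ is the even part of a finite depth subfactor planar algebra $P_\bullet$, $Z$ is the unit, and $V=X\otimes\overline X$ for the generating bimodule $X$, then $E$ is the usual rotation on $P_{m,+}$.

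\begin{fact}[{\cite[Sections 2 and 5]{NS2}}]\label{indicator}
The operator $E$ has finite order. If $m=kn$ with $k,n\geq1$, then
$$\Tr(E^k)=\sum_Y S_{ZY}\,\theta_Y^{\,n}\,\dim\Hom_\cC(Y,V^{\otimes k}),$$
where $Y$ runs over the simple objects of $Z(\cC)$, and $S$, $\theta$ are those of $Z(\cC)$.
\end{fact}

Other conventions replace $Z$ or $V$ by its dual, which affects nothing below. We apply this with $\cC=\cB$.

\begin{prop}\label{trace}
Let $V$ be an object of $\cB$, let $a,b\in I$, and let $m\geq1$. There is an operator $E$ of finite order on a finite dimensional space such that
$$\Tr(E^k)=M_{m/k}(V^k)_{ab}\qquad\text{for every $k$ dividing $m$.}$$
In particular, $M_m(V)$ has entries in $\Z[\zeta_N]$.
\end{prop}
\begin{proof}
We have $Z(\cB)\simeq\cB\boxtimes\cB^{\mathrm{rev}}$ \cite{Mu}. Take $Z=a\boxtimes\overline b$. For $Y=c\boxtimes\overline g$, the twist is $\theta_c/\theta_g$, the entry of the $S$-matrix is $S_{ac}\overline{S_{bg}}$, and
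$$\dim\Hom(c\otimes\overline g,V^{\otimes k})=(\Lambda_{V^k})_{cg}.$$
Hence the sum in Fact \ref{indicator} is $(ST^n\Lambda_{V^k}T^{-n}S^{-1})_{ab}$ with $n=m/k$. Taking $k=1$, each entry of $M_m(V)$ is a sum of roots of unity, and it lies in $\Q(\zeta_N)$.
\end{proof}

\subsection{Two congruences}\label{sec:cong}

\begin{nota}
Fix a prime $p$ and a prime $\fp$ of $\Z[\zeta_N]$ above it. Let $\cO$ be the localization of $\Z[\zeta_N]$ at $\fp$, and let $\varpi$ generate its maximal ideal. All congruences are modulo $\varpi$. Choose a power $Q>1$ of $p$ with $N_p\mid Q$ and $N_{p'}\mid Q-1$. Then $U^Q=U_{p'}$. The residue field is generated by the $N_{p'}^{\text{th}}$ roots of unity, so $x^Q\equiv x$ for all $x\in\cO$. Every positive power of $Q$ has the same properties.
\end{nota}

\begin{prop}[First Congruence]\label{first}
For $v\in K_\cO$ and $m\geq1$,
$$M_{Qm}(v)\equiv M_m(v^Q).$$
\end{prop}
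\begin{proof}
As $K$ is commutative and $x^Q\equiv x$ on $\cO$, the map $v\mapsto v^Q$ is $\cO$-linear modulo $\varpi$. So we may assume that $v=V$ is a simple object. Let $E$ be given by Proposition \ref{trace} for $V,a,b$, and $Qm$. Its eigenvalues are roots of unity, so $\Tr(E)^Q-\Tr(E^Q)$ is $p$ times an algebraic integer. Therefore
$$M_{Qm}(V)_{ab}\equiv\big(M_{Qm}(V)_{ab}\big)^Q=\Tr(E)^Q\equiv\Tr(E^Q)=M_m(V^Q)_{ab}.\qedhere$$
\end{proof}

The second congruence holds modulo arbitrarily high powers of $p$, so it gives an exact statement in the limit. It rests on an elementary lemma.

\begin{lem}\label{cyclic}
Let $E$ have finite order, and suppose $\Tr(E^{p^i})=0$ for $0\leq i<k$. Then $p^{-k}\Tr(E^{p^j})$ is an algebraic integer for every $j\geq k$.
\end{lem}
\begin{proof}
Let the order of $E$ divide $p^Jn$, where $J\geq k$ and $p\nmid n$, and put $F=(E_{p'})^{p^j}$. Suppose $l=p^il'$ with $i<k$ and $p\nmid l'$. Choose $t$ with $t\equiv l'$ modulo $p^J$ and $tp^i\equiv p^j$ modulo $n$. Then $t$ is prime to $pn$ and $E_p^{\,l}F=E^{p^it}$. So $\Tr(E_p^{\,l}F)$ is a Galois conjugate of $\Tr(E^{p^i})$, and it vanishes.

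For each $\zeta$ with $\zeta^{p^J}=1$, let $c(\zeta)$ be the trace of $F$ on $\ker(E_p-\zeta)$. This is an algebraic integer, and
$$c(\zeta)=p^{-J}\sum_{l\bmod p^J}\zeta^{-l}\Tr(E_p^{\,l}F).$$
Only multiples $l$ of $p^k$ contribute, so $c(\zeta)$ depends only on $\zeta^{p^k}$. Hence in $\Tr(E^{p^j})=\sum_\zeta\zeta^{p^j}c(\zeta)$, the terms fall into groups of $p^k$ equal ones.
\end{proof}

\begin{prop}[Second Congruence]\label{second}
If $(U_p)_{ab}\neq0$, then $\chi_a(V)\equiv\chi_b(V)$ for every object $V$.
\end{prop}
\begin{proof}
Write $N_p=p^\beta$. If $\beta=0$, then $U_p=1$ and there is nothing to prove, so assume $\beta\geq1$. Choose $m\geq1$ with $U^m=U_p$. Fix $j\geq\beta$ and distinct $c,g\in I$, and let $E$ be given by Proposition \ref{trace} for $V,c,g$, and $mp^j$. For $i\leq j-\beta$ we have $U^{mp^{j-i}}=1$, so $M_{mp^{j-i}}(V^{p^i})$ is diagonal and $\Tr(E^{p^i})=0$. By Lemma \ref{cyclic},
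\begin{equation}\label{offdiag}
\big(U_p\,\widehat V^{\,p^j}\,U_p^{-1}\big)_{cg}=\Tr(E^{p^j})\in p^{\,j-\beta+1}\cO.
\end{equation}

We now work in the completion of $\cO$. For $x\in\cO$, the sequence $x^{Q^k}$ converges to the Teichm\"uller representative $\omega(x)$. Recall that $\omega(x)\equiv x$, and that congruent Teichm\"uller representatives are equal. Thus $\widehat V^{\,Q^k}$ converges to $\Omega=\diag(\omega(\chi_c(V)))$.

By \eqref{offdiag}, the matrix $U_p\Omega U_p^{-1}$ is diagonal. It is similar to $\Omega$, so its diagonal entries are Teichm\"uller representatives. Proposition \ref{first}, with $Q^k$ in place of $Q$, gives
$$U_p\,\widehat V^{\,Q^k}\,U_p^{-1}=M_m(V^{Q^k})\equiv M_{Q^km}(V)=\widehat V\equiv\Omega.$$
Letting $k\to\infty$, we get $U_p\Omega U_p^{-1}=\Omega$. So $(U_p)_{ab}\neq0$ forces $\omega(\chi_a(V))=\omega(\chi_b(V))$.
\end{proof}

\section{The Block Theorem}\label{sec:block}
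We keep the notation of Subsection \ref{sec:cong}.

\subsection{Blocks and the modular group}

\begin{defn}
Two simple objects $a,b$ lie in the same \underline{$\fp$-block} if $\chi_a(c)\equiv\chi_b(c)$ for all $c\in I$.
\end{defn}

\begin{thm}\label{block}
The following are equivalent for a subset $B\subset I$:
\begin{enumerate}
\item[(i)] $B$ is a union of $\fp$-blocks,
\item[(ii)] $\widehat{\varepsilon_B}$ commutes with $U_p$, and
\item[(iii)] $\varepsilon_B\in K_\cO$.
\end{enumerate}
Hence the $\fp$-blocks are the connected components of the graph on $I$ in which $a$ and $b$ are joined when $(U_p)_{ab}\neq0$. In particular, they depend only on $p$.
\end{thm}
\begin{proof}
Proposition \ref{second} shows that (i) implies (ii).

Assume (ii), and suppose $\varepsilon_B\notin K_\cO$. The coefficients of $\varepsilon_B$ lie in $\Q(\zeta_N)$, so there is a least $k\geq1$ for which $v=\varpi^k\varepsilon_B$ lies in $K_\cO$. Then $v\not\equiv0$, while
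$$v^Q=\varpi^{k(Q-1)}v\equiv0.$$
Since $\widehat v$ commutes with $U_p$ and $U^Q=U_{p'}$, we have $M_Q(v)=M_1(v)$. By \eqref{M1} and Proposition \ref{first},
$$T^{-1}\Lambda_vT=M_Q(v)\equiv M_1(v^Q)\equiv0.$$
Thus $\Lambda_v\equiv0$. The column of $\Lambda_v$ indexed by $0$ is $v$, so $v\equiv0$, a contradiction. This proves (iii).

Assume (iii). If $a,b$ lie in the same $\fp$-block, then $\chi_a(\varepsilon_B)\equiv\chi_b(\varepsilon_B)$. Each side is $0$ or $1$, so $a\in B$ exactly when $b\in B$. This proves (i).
\end{proof}

\begin{cor}\label{twist}
If $a,b$ lie in the same $\fp$-block, then the order of $\theta_a/\theta_b$ is a power of $p$.
\end{cor}
\begin{proof}
By Lemma \ref{commute}, the diagonal matrix $T_{p'}$ commutes with $U_p$.
\end{proof}

\subsection{Local integrality}

\begin{thm}\label{integral}
The matrix $U_{p'}$ has entries in $\cO$. Consequently, for every prime $\ell$, the group generated by $T_\ell$ and $U_\ell$ consists of matrices over $\Z[\zeta_N,1/\ell]$.
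\end{thm}
\begin{proof}
By Corollary \ref{twist}, $T_{p'}$ is a root of unity on each block. So $T_{p'}=\widehat t$ for some $t\in K_\cO$, by Theorem \ref{block}(iii). Then
$$U_{p'}=S\,\widehat t\,S^{-1}=S^2\Lambda_tS^{-2},$$
and $S^2$ is a permutation matrix. This is the first claim. For $p\neq\ell$, the matrix $U_\ell$ is a positive power of $U_{p'}$. Letting $\fp$ vary, we see that $U_\ell$ is integral at every prime of $\Z[\zeta_N]$ not above $\ell$. The same is true of $T_\ell$, and both have finite order.
\end{proof}

Theorems \ref{block} and \ref{integral} together are the theorem of the introduction.

\subsection{The size of a column}
Once only one prime can occur in a denominator, unitarity limits the number of nonzero entries. The counting argument is the one Brauer and Feit used to bound the size of a block (see \cite{Na}).

\begin{nota}
For a nonzero $f\in\Z[\zeta_N]$, let $[f]_p$ be the $p$-part of $|\mathrm{Norm}(f)|$, raised to the power $1/[\Q(\zeta_N):\Q]$. For a positive integer $f$, this is $f_p$.
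\end{nota}

\begin{thm}\label{column}
For each $a\in I$, the vector $U_pe_a$ has at most $[f_a]_p$ nonzero coordinates. The twists $\theta_b$ with $S_{ab}\neq0$ have at most $[f_a]_p$ distinct $p$-parts. In particular, $T_p$ has at most $[\Delta]_p$ distinct eigenvalues.
\end{thm}
\begin{proof}
Put $x_b=|(U_p)_{ba}|^2$, and choose $m\geq1$ with $U^m=U_p$. The element $f_a\varepsilon_a$ has coefficients in $\Z[\zeta_N]$, so
$$f_ax_b=M_m(f_a\varepsilon_a)_{bb}\in\Z[\zeta_N]$$
by Proposition \ref{trace}. By Theorem \ref{integral}, $x_b$ is integral away from $p$. Complex conjugation is central in the Galois group of $\Q(\zeta_N)$, so all conjugates of $x_b$ are nonnegative. If $x_b\neq0$, their geometric mean is therefore at least $1/[f_a]_p$, and so is their arithmetic mean. Averaging the identity $\sum_bx_b=1$ over the Galois group proves the first claim.

By Lemma \ref{commute}, $S^{-1}e_a$ is a scalar multiple of $AU_pe_a$, where $A=T_{p'}U_{p'}T_{p'}T_p$ is invertible and commutes with $T_p$. So $S^{-1}e_a$ and $U_pe_a$ have nonzero components in the same eigenspaces of $T_p$, which gives the second claim. For the last, take $a=0$.
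\end{proof}

\begin{cor}[Defect Zero]\label{defect}
If $[f_a]_p=1$, then $\{a\}$ is a block, $e_a$ is an eigenvector of $U_p$, and $S_{ab}=0$ unless $\theta_a$ and $\theta_b$ have the same $p$-part.
\end{cor}
\begin{proof}
Here $f_a$ is a unit of $\cO$, so $\varepsilon_a\in K_\cO$. Apply Theorem \ref{block} and the second paragraph of the preceding proof.
\end{proof}

\begin{rem}\label{cauchy}
This is the analogue of the Brauer--Nesbitt vanishing theorem. We also recover the Cauchy theorem. If $[\Delta]_p=1$, then $T_p=1$ by Theorem \ref{column}. Conversely, if $U_pe_0=e_0$, and in particular if $p\nmid N$, then $\varepsilon_0\in K_\cO$ by Theorem \ref{block}. The coefficient of $0$ in $\varepsilon_0$ is $1/\Delta$, so $[\Delta]_p=1$.
\end{rem}

\section{Consequences for the quantum double}\label{sec:double}
From now on, $\cC$ is a spherical fusion category of global dimension $D$, and $\cB=Z(\cC)$. If $\cC$ is the even part of a finite depth subfactor planar algebra, then $\cB$ is its quantum double, and $D$ is the sum of the squares of the weights of the even vertices of the principal graph.

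Recall that the \underline{formal codegree} $\varphi_W$ of an irreducible representation $W$ of the fusion ring of $\cC$ is the scalar by which $\sum_X\Tr_W(X)\overline X$ acts on $W$, the sum being over the simple objects of $\cC$. The dimension character has formal codegree $D$.

\begin{fact}\label{center}
\mbox{}
\begin{enumerate}
\item[(1)] We have $\sqrt\Delta=D$ and $\xi=1$ \cite{Mu}, and $S,T$ define a linear representation of $SL_2(\Z/N)$ \cite[Section 6]{NS2}.
\item[(2)] Each diagonal element of $SL_2(\Z/N)$ acts as $S^{-1}\sigma(S)$ for some automorphism $\sigma$ of $\Q(\zeta_N)$ \cite[Theorem II]{DLN}.
\item[(3)] The object of $\cB$ induced from the unit of $\cC$ is $\bigoplus_W(\dim W)Z_W$. The $Z_W$ are distinct simple objects of dimension $D/\varphi_W$, and the dimension character corresponds to the unit \cite[Theorem 2.13]{O2}. The vector $L=\sum_W(\dim W)e_{Z_W}$ is fixed by $S$ and $T$ \cite{KR}.
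\end{enumerate}
\end{fact}

\subsection{Frobenius's theorem}
Let $\nu_n(X)$ be the trace of the rotation on $\Hom(1,X^{\otimes n})$, and let $\nu_n(\cC)=\sum_Xd_X\nu_n(X)$. This is an algebraic integer. For $\cC=\mathrm{Rep}(G)$, it is the number of solutions of $g^n=1$ in $G$. Fact \ref{indicator} with $Z=0$ gives
\begin{equation}\label{regular}
\nu_n(\cC)=\sum_{a\in I}S_{0a}\theta_a^nd_a=D\,(U^n)_{00}.
\end{equation}

\begin{thm}\label{frobenius}
If $N_p$ divides $n$, then $\nu_n(\cC)/D$ is integral at every prime above $p$.
\end{thm}
\begin{proof}
In this case $U^n$ is a power of $U_{p'}$. Apply \eqref{regular} and Theorem \ref{integral}.
\end{proof}

\subsection{The order of the twist}

\begin{thm}\label{order}
Write $N_p=p^\beta$. If $p$ is odd and $\beta\geq1$, then
$$1+\tfrac{p-1}{2}\,p^{\beta-1}\leq[D]_p^2.$$
If $p=2$ and $\beta\geq3$, then $1+2^{\beta-3}\leq[D]_2^2$. In particular, if $D$ is an integer, then $N$ divides $4D^2$, and $N$ divides $D^2$ when $D$ is odd.
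\end{thm}
\begin{proof}
For $s$ prime to $p$, a diagonal element of $SL_2(\Z/N_p)$ conjugates $T_p$ to $T_p^{s^2}$. So the spectrum of $T_p$ is stable under $\zeta\mapsto\zeta^{s^2}$. It contains $1$ and a root of unity of order $p^\beta$. The number of squares in $(\Z/p^\beta)^\times$ is $\frac{p-1}2p^{\beta-1}$ for odd $p$, and $2^{\beta-3}$ for $p=2$. The inequalities now follow from Theorem \ref{column}.

If $D$ is an integer with $D_p=p^\alpha$, they give $\beta\leq2\alpha$ for odd $p$ and $\beta\leq2\alpha+2$ for $p=2$. If $D$ is odd, then so is $N$, by Remark \ref{cauchy}.
\end{proof}

\begin{rem}
For $\Z/n$ with a generating $3$-cocycle, $D=n$ and $N=n^2$ \cite{NS1}, so the bound is attained at every odd prime. For a semisimple Hopf algebra $H$, the integer $N$ is the exponent of $H$ \cite{EG}, which therefore divides $4(\dim H)^2$. This also lowers the cubic bound used for Hadamard subfactors of finite depth in \cite{BN}.
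\end{rem}

\subsection{The prime power theorem}
Suppose now that $\cC$ is \underline{integral}, i.e., its Frobenius--Perron dimensions are integers. Then $\cC$ has a spherical structure for which these are the categorical dimensions \cite[Propositions 8.23 and 8.24]{ENO}, and we use this one. All $d_a$, $a\in I$, are then integers.

\begin{defn}
A set $\pi$ of primes dividing $D$ is \underline{isolated} if, for every $W$ other than the dimension character, $\varphi_W$ is an integer whose prime factors lie either all in $\pi$ or all outside $\pi$. The \underline{weight} of $\pi$ is
$$w=\sum_W\frac{\dim W}{\varphi_W},$$
where the sum runs over the $W$ of the first kind. Both notions depend only on the fusion ring.
\end{defn}

\begin{lem}\label{weight}
If $\pi$ is isolated, then $(U_\pi)_{00}=1-w$.
\end{lem}
\begin{proof}
Write $L=e_0+x+y$, where $x$ collects the terms of the first kind and $y$ the remaining ones. We have $f_{Z_W}=\varphi_W^2$. So if $\ell\nmid\varphi_W$, then $T_\ell$ and $U_\ell$ preserve the line $\C e_{Z_W}$ by Corollary \ref{defect}. These two matrices are conjugate in the group they generate, and $\theta_{Z_W}=1$, so both fix $e_{Z_W}$. Hence $U_\pi y=y$ and $Ux=U_\pi x$.

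Since $S_{0,Z_W}=1/\varphi_W$ and $S^{-1}=TUT$, and since $T$ fixes $x$ and $e_0$,
$$w=\langle S^{-1}x,e_0\rangle=\langle Ux,e_0\rangle=\langle U_\pi x,e_0\rangle.$$
Finally, $U_\pi$ fixes $L$ and $y$, so it fixes $e_0+x$. Take the inner product with $e_0$.
\end{proof}

\begin{thm}\label{isolated}
If $\pi$ is isolated with weight $w$, then for every $p\in\pi$,
$$\frac1{D_p}\leq\frac95\,w.$$
\end{thm}
\begin{proof}
We show that $1/D_p\leq1-(U_p)_{00}\leq\frac95w$. The vector $Se_0$ is rational, so by Fact \ref{center}(2), $e_0$ is fixed by the group $\Gamma$ of upper triangular matrices in $SL_2(\Z/N)$. Every $\ell\in\pi$ divides $N$ by Remark \ref{cauchy}. Let $C_\ell\subset SL_2(\Z/N_\ell)$ be the set of matrices whose lower left entry is a unit. It is a single double coset of the upper triangular subgroup, and it contains the elements acting as $U_\ell^s$ for $\ell\nmid s$.

For $s$ prime to $N$, the automorphism $\zeta_N\mapsto\zeta_N^s$ sends $(U_p)_{00}=\sum_aS_{0a}^2(T_p)_{aa}$ to $(U_p^s)_{00}$. This equals $(U_p)_{00}$, because $\Gamma$ fixes $e_0$. So $(U_p)_{00}$ is rational. It is integral away from $p$ by Theorem \ref{integral}, and $D(U_p)_{00}$ is an algebraic integer by \eqref{regular}. Thus $D_p(U_p)_{00}\in\Z$. Since $p\mid D$, Remark \ref{cauchy} shows that $U_pe_0\neq e_0$, so $(U_p)_{00}<1$. This gives the first inequality.

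For the second, let $A_\ell$ be the average of the representation over $C_\ell$. The complement of $C_\ell$ in $SL_2(\Z/N_\ell)$ is a subgroup of index $\ell+1$. Let $\Pi'$ and $\Pi''\leq\Pi'$ be the projections onto the vectors fixed by this subgroup and by the whole of $SL_2(\Z/N_\ell)$, respectively. Then
$$(\ell+1)\Pi''=\Pi'+\ell A_\ell.$$
So $A_\ell$ is self-adjoint, with spectrum in $\{1,0,-1/\ell\}$. The $A_\ell$ commute, and since $\Gamma$ fixes $e_0$,
$$(U_p)_{00}=\langle A_pe_0,e_0\rangle\quad\text{and}\quad(U_\pi)_{00}=\Big\langle\prod_{\ell\in\pi}A_\ell\,e_0,e_0\Big\rangle.$$
By Lemma \ref{weight}, it suffices to prove
$$1-\lambda_p\leq\frac95\Big(1-\prod_{\ell\in\pi}\lambda_\ell\Big)\qquad\text{whenever }\lambda_\ell\in\{1,0,-1/\ell\}.$$
This is clear if $\lambda_p$ is $0$ or $1$. If $\lambda_p=-1/p$, the product is at most $1/6$, since a positive product contains a second negative factor. Then $1-\lambda_p\leq\frac32=\frac95\cdot\frac56$.
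\end{proof}

The ring $R_q$ of \cite{LPR1} is the commutative integral fusion ring whose character table is the generic character table of $PSL_2(q)$, evaluated at an arbitrary integer $q\geq2$. Its formal codegrees are the squared norms of the columns, so they are given by the formulas for the orders of the centralizers. With $k=\gcd(2,q-1)$, they are $D=q(q^2-1)/k$ for the dimension character, $q$ for exactly $k$ further characters, and a divisor of $q-1$ or of $q+1$ for each of the others.

\begin{thm}\label{primepower}
The ring $R_q$ is the fusion ring of a fusion category over $\C$ if and only if $q$ is a prime power.
\end{thm}
\begin{proof}
If $q$ is a prime power, take $\mathrm{Rep}(PSL_2(q))$. Conversely, suppose $\cC$ has fusion ring $R_q$. The set $\pi$ of prime factors of $q$ is isolated, with weight $k/q$, and $D_p=q_p$ for $p\in\pi$. Let $p$ be the least prime factor of $q$. By Theorem \ref{isolated},
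$$q/q_p\leq9k/5.$$
If $q$ is even, this says $q/q_p<2$. If $q$ is odd, it says $q/q_p<5$, while every prime factor of $q/q_p$ is at least $5$. In both cases $q=q_p$.
\end{proof}

\begin{rem}
The same argument applies to the near-group fusion rules $\rho^2=\sum_{g\in G}g+(n-1)\rho$ with $G$ abelian of order $n$, whose formal codegrees are $n(n+1)$, $n+1$, and $n$. It recovers Siehler's result \cite{Si} that $n+1$ is a prime power, without solving for the associator.
\end{rem}

\begin{cor}
Let $P_\bullet$ be a finite depth subfactor planar algebra. The blocks of its quantum double at a prime $p$ are the components of the action of $SL_2(\Z_p)$, and this action is integral away from $p$. If the even vertices of its principal graph have the fusion rules $R_q$, then $q$ is a prime power.
\end{cor}

\end{document}
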